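\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}
\title{On Discounted UCB as an Average of Sliding Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Discounted UCB is a standard policy for bandit problems whose reward distributions change abruptly. Garivier and Moulines bounded its expected number of suboptimal plays by means of a self-normalized martingale inequality, proved by peeling. We give a short proof of their theorem whose only concentration tool is Hoeffding's inequality for i.i.d.\ variables. A discounted sum is an average of sums over windows. One application of the Cauchy--Schwarz inequality therefore reduces the discounted estimation error, bias included, to unweighted errors, for which a union bound suffices. We recover the original constants, remove one term from the bound, and cover the endpoint $\xi=1/2$. The rate of sliding-window UCB follows from the same union bound.
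\end{abstract}

\noindent\textbf{Keywords:} multi-armed bandit, non-stationary environment, discounting, Hoeffding's inequality

\section{Introduction}
In a multi-armed bandit (MAB) problem, a player repeatedly selects one of $K\ge2$ arms and sees only the reward of that arm. Playing well requires both trying uncertain arms and favoring those that have paid well. When the rewards drift or jump, as the availability of a radio channel does, the player must also forget old observations. The two usual devices are to discount the past and to keep only a window of recent rounds. \citet{GM} proved that both lead to nearly optimal regret. This paper gives an elementary proof of their main theorem, which concerns discounting.

\subsection{The stationary MAB problem}
At round $s$ the player chooses an arm $I_s$ from past observations and receives $X_s(I_s)$. The rewards $X_s(j)$ are independent and lie in $[0,B]$. In the stationary problem their laws do not depend on $s$, and logarithmic regret is optimal \citep{LR}. Upper-Confidence Bound (UCB) policies \citep{Agrawal,ACF} reach this rate by playing the arm that maximizes the empirical mean plus a padding term.

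The analysis of \citet{ACF} rests on two facts. Once a suboptimal arm has been sampled enough, it is played only if some confidence interval fails. Such failures are rare, by Hoeffding's inequality and a union bound over the possible numbers of samples.

\subsection{The non-stationary MAB problem}
Now let the laws vary, and write $\mu_s(j)=\E[X_s(j)]$. A round $b<T$ is a \emph{breakpoint} if $X_b(j)$ and $X_{b+1}(j)$ have different laws for some $j$. Let $\Upsilon_T$ be the number of breakpoints and $i_t^*$ a best arm at round $t$. The regret against the sequence $(i_t^*)$ is at most $B\sum_i\E[\tilde N_T(i)]$, where
\[
\tilde N_T(i)=\sum_{t=1}^T\ind{I_t=i\ne i_t^*}.
\]

\emph{Discounted UCB} (D-UCB), due to \citet{KS}, has parameters $\gamma\in(0,1)$ and $\xi>0$. It computes
\begin{gather*}
N_t(j)=\sum_{s=1}^t\gamma^{t-s}\ind{I_s=j},\qquad
\bar X_t(j)=\frac1{N_t(j)}\sum_{s=1}^t\gamma^{t-s}X_s(j)\ind{I_s=j},\\
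n_t=\sum_{s=1}^t\gamma^{t-s},\qquad
c_t(j)=2B\sqrt{\frac{\xi\log n_t}{N_t(j)}},
\end{gather*}
and plays according to Algorithm~\ref{algo}.\footnote{In \citet{GM} the decision and the statistics it uses carry the same time index. We read these as the statistics available before the decision.}

\begin{algorithm}[h]
\caption{Discounted UCB}\label{algo}
\begin{algorithmic}
\STATE In rounds $1,\dots,K$, play each arm once.
\STATE After each round $t\ge K$, choose an arm $I_{t+1}$ maximizing $\bar X_t(j)+c_t(j)$.
\end{algorithmic}
\end{algorithm}

The stationary analysis does not apply directly. The mean $\bar X_t(j)$ is biased, and its weights depend on \emph{when} arm $j$ was played, so fixing the number of samples no longer leaves an i.i.d.\ sum. \citet{GM} bound the bias separately. For the fluctuations they prove a self-normalized inequality, by applying a family of exponential martingale bounds on geometric slices of the range of a discounted count. Later work on discounted policies reuses this inequality; see for example \citet{QWZ}.

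The other known route is the method of mixtures \citep{dlPKL,APS}, which integrates an exponential supermartingale against a Gaussian density. \citet{RVC} adapted it to discounted linear bandits, and \citet{Wu} showed that their inequality holds at each fixed time but not uniformly in time. \citet{WZZ} simplified that analysis by measuring bias and noise in one norm. These papers study regularized least-squares policies, and they too rely on a self-normalized martingale inequality.

We use no such inequality. Summation by parts writes a discounted sum as an average of window sums. Since $z^2/m$ is convex in $(z,m)$, the normalized squared error of D-UCB is at most the average of the errors of the windows, plus the total weight of the outdated samples. Each window is a stationary problem, to which the union bound of \citet{ACF} applies.

The decomposition into windows is classical. The closest use of it that we know is by \citet{YYZ}, who combine it with Jensen's inequality to pass from interval regret to discounted regret in online convex optimization. Our contribution is to apply it to the random ratio that governs D-UCB, with the bias as one more term.

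Section~\ref{sec:d} proves the theorem on D-UCB, and Section~\ref{sec:sw} treats the sliding-window policy. Appendix~\ref{app:h} recalls the classical union bound, and Appendix~\ref{app:t} checks the numerical constants.

\section{Analysis of Discounted UCB}\label{sec:d}
Fix an arm $i$. Let $\Delta$ be the smallest value of $\mu_t(i_t^*)-\mu_t(i)$ over the rounds $t\le T$ with $i\ne i_t^*$, and assume $\Delta>0$. Put
\[
\tau=\frac1{1-\gamma},\qquad
A=\frac{16B^2\xi\log\tau}{\Delta^2},\qquad
D=\max\left\{0,\ \frac{\log\big((1-\gamma)\,\xi\log n_K\big)}{\log\gamma}\right\}.
\]
Note that $n_t<\tau$ and $\gamma^D\tau\le\xi\log n_K$.

\begin{theorem}\label{th:d}
For all $\xi\ge1/2$, $\gamma\in(0,1)$ and $T\ge1$, D-UCB satisfies
\begin{equation}\label{eq:main}
\E\big[\tilde N_T(i)\big]\le\gamma^{-\tau}\lceil T/\tau\rceil A+\Upsilon_TD.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~1 of \citet{GM} assumes $\xi>1/2$. Once its constants $\mathrm B(\gamma)$ and $\mathrm C(\gamma)$ are expanded, its bound is the right-hand side of \eqref{eq:main} plus the positive term
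\[
\frac{2T}{\tau(1-\gamma^\tau)}\left\lceil\frac{\log\tau}{\log\big(1+4\sqrt{1-1/(2\xi)}\big)}\right\rceil .
\]
It is therefore implied by Theorem~\ref{th:d}, with the understanding that $D\ge0$. The positive part in $D$ is not printed there, but it is needed. Indeed, take two arms whose rewards $0$ and $B$ are exchanged at every round, with $\xi=2\tau/\log n_2$ and $T\ge\tau$. Without the positive part, the bound would be $O(T\log\tau)+(T-1)\log2/\log\gamma$, which is negative for large $\tau$.
\end{remark}

\begin{proof}
By rescaling, we assume $B=1$. The case distinction in Steps 1 and 2 is that of \citet{ACF} and \citet{GM}. Steps 3 and 4 replace the bias estimate and the self-normalized inequality.

\paragraph{Step 1}
We first count the plays of arm $i$ made while its discounted count is small. Let $u_t=\ind{I_t=i,\ N_{t-1}(i)\le A}$, with $N_0(i)=0$, and let $M_t=\gamma M_{t-1}+u_t$, with $M_0=0$. Since $M_{t-1}\le N_{t-1}(i)$, the sequence $M$ can increase only from a value at most $A$. Hence $M_t\le A+1$ for all $t$, and
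\begin{equation}\label{eq:count}
\sum_{t=1}^Tu_t=M_T+(1-\gamma)\sum_{t=1}^{T-1}M_t\le(A+1)(1+T/\tau).
\end{equation}
This count includes the initial play of arm $i$.

\paragraph{Step 2}
Let $\T$ be the set of $t\in\{K,\dots,T-1\}$ such that no breakpoint $b$ satisfies $0\le t-b<D$. At most $\Upsilon_T\lceil D\rceil$ values of $t$ are left out.

If $I_{t+1}=i\ne i^*_{t+1}$ and $N_t(i)>A$, then $2c_t(i)<\Delta$. The event
\[
\mathcal E_t(j)=\big\{|\bar X_t(j)-\mu_{t+1}(j)|>c_t(j)\big\}
\]
must then occur for $j=i$ or for $j=i^*_{t+1}$, since otherwise
\[
\bar X_t(i)+c_t(i)\le\mu_{t+1}(i)+2c_t(i)<\mu_{t+1}(i^*_{t+1})\le\bar X_t(i^*_{t+1})+c_t(i^*_{t+1}).
\]
It remains to bound $\P(\mathcal E_t(j))$ for a fixed $t\in\T$ and a fixed arm $j$. With $\mu=\mu_{t+1}(j)$, $N=N_t(j)$ and $Z=N(\bar X_t(j)-\mu)$, this event reads $Z^2/N>4\xi\log n_t$.

\paragraph{Step 3}
Let $b$ be the last breakpoint in $\{1,\dots,t\}$, or $b=0$ if there is none, and let $r=t-b$. In the last $r$ rounds, the rewards of arm $j$ are i.i.d.\ with mean $\mu$. For the window of length $k\in\{1,\dots,r\}$, put
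\[
m_k=\sum_{s=t-k+1}^t\ind{I_s=j},\qquad
z_k=\sum_{s=t-k+1}^t(X_s(j)-\mu)\ind{I_s=j},\qquad
Q_k=\frac{z_k^2}{m_k},
\]
where $0/0=0$. Give this window the weight $p_k=\gamma^{k-1}-\gamma^k$ if $k<r$, and $p_r=\gamma^{r-1}$. Then $\sum_{k\ge l}p_k=\gamma^{l-1}$ for $1\le l\le r$, so that
\[
Z=\sum_{k=1}^rp_kz_k+z_0,\qquad N=\sum_{k=1}^rp_km_k+m_0,
\]
where $z_0$ and $m_0$ are the contributions of the rounds $s\le b$. These vanish if $b=0$. Otherwise $r\ge D$, and $|z_0|\le m_0\le\gamma^r\tau\le\xi\log n_t$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\frac{Z^2}{N}\le\sum_{k=1}^rp_kQ_k+\frac{z_0^2}{m_0}\le\sum_{k=1}^rp_kQ_k+\xi\log n_t .
\end{equation}
Thus $\mathcal E_t(j)$ implies $\sum_kp_kQ_k>3\xi\log n_t$.

\paragraph{Step 4}
The last event is empty if $r=0$. If $r\ge1$, then $\sum_kp_k=1$ and $\sum_kkp_k=n_r\le n_t$. Hoeffding's inequality and a union bound over the $k$ nonzero values of $m_k$ (Lemma~\ref{lem:h} with $a=0$) give
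\[
\P(Q_k>y)\le2k\,\rme^{-2y}
\]
for $y\ge0$, and this is trivial for $y<0$. Integrating, $\E[(Q_k-y)_+]\le k\,\rme^{-2y}$ for every real $y$. Take $y=3\xi\log n_t-1/2$. By Markov's inequality,
\begin{equation}\label{eq:dev}
\P(\mathcal E_t(j))\le\P\Big(\sum_kp_k(Q_k-y)_+>\frac12\Big)\le2\rme^{-2y}\sum_kkp_k\le2\rme\,n_t^{1-6\xi}.
\end{equation}

\paragraph{Step 5}
Adding \eqref{eq:count}, the rounds left out of $\T$, and \eqref{eq:dev} for two arms, we obtain
\begin{equation}\label{eq:raw}
\E\big[\tilde N_T(i)\big]\le(A+1)(1+T/\tau)+\Upsilon_T\lceil D\rceil+4\rme\sum_{t=2}^Tn_t^{1-6\xi}.
\end{equation}
Only arithmetic remains. By Lemma~\ref{lem:t}, the right-hand side of \eqref{eq:main} is at least that of \eqref{eq:raw}, or else at least $T$. In both cases \eqref{eq:main} holds.
\end{proof}

\begin{remark}
Inequality \eqref{eq:cs} is what makes a plain union bound sufficient. Reserving half of the padding for the bias, as in \citet{GM}, leaves the threshold $\xi\log n_t$ for the noise. A union bound then gives only $n_t^{1-2\xi}$. In \eqref{eq:cs} the bias takes a quarter of the \emph{squared} padding, and the noise keeps the threshold $3\xi\log n_t$.
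\end{remark}

\begin{remark}
For fixed $\xi$ and $\Delta/B$, and $1\le\Upsilon_T\le T/4$, the choice $\tau=\sqrt{T/\Upsilon_T}$ gives $\E[\tilde N_T(i)]=O(\sqrt{T\Upsilon_T}\log T)$. The proof of \eqref{eq:raw} is valid for every $\xi>0$. Since $1/n_t\le1/t+1/\tau$ (Appendix~\ref{app:t}), this rate holds for all $\xi\ge1/3$.
\end{remark}

\begin{remark}
Two devices in the proof have close relatives. The telescoping in Step 1 resembles the discounted potential bound of \citet{RVC}. Step 4 is a version of the fact that $\rme$ times a geometric mean of dependent $p$-values is again a $p$-value; see \citet{VW}, who credit it to Mattner.
\end{remark}

\section{Sliding window UCB}\label{sec:sw}
In this section $\tau$ is a positive integer, and $N_t(j)$ and $\bar X_t(j)$ are the unweighted count and mean over the last $t\wedge\tau$ rounds. The policy SW-UCB of \citet{GM} is Algorithm~\ref{algo} with $c_t(j)=B\sqrt{\xi\log(t\wedge\tau)/N_t(j)}$. An arm with $N_t(j)=0$ has index $+\infty$.

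There is now a single window and no bias, but the padding is smaller. Following \citet[Chapter~8]{LS}, we give up a margin $a$ in the gap, which turns the union bound into a geometric series.

\begin{theorem}\label{th:sw}
For all $\xi\ge1/2$ and $0<a<\Delta/2$, SW-UCB satisfies
\[
\E\big[\tilde N_T(i)\big]\le\Big\lceil\frac T\tau\Big\rceil\left(\frac{4B^2\xi\log\tau}{(\Delta-2a)^2}+1\right)+\tau\Upsilon_T+\frac{2B^2}{a^2}\Big(\frac T\tau+\log\tau\Big).
\]
\end{theorem}

\begin{proof}
Assume $B=1$ and let $A'=4\xi\log\tau/(\Delta-2a)^2$. A block of $\tau$ consecutive rounds contains at most $A'+1$ plays of arm $i$ made with a count at most $A'$, because the window used for the last of them contains all the others. Next, discard the at most $\tau\Upsilon_T$ values of $t$ for which $(t-\tau,t]$ contains a breakpoint.

For any other $t$, suppose that $I_{t+1}=i\ne i^*_{t+1}$ and $N_t(i)>A'$. Then $N_t(i^*_{t+1})>0$ and $2c_t(i)<\Delta-2a$. As in Step 2, $|\bar X_t(j)-\mu_{t+1}(j)|>a+c_t(j)$ for $j=i$ or $j=i^*_{t+1}$. By Lemma~\ref{lem:h} with $y=\xi\log(t\wedge\tau)$, each of these two events has probability at most $\rme^{-2y}/a^2\le1/(a^2(t\wedge\tau))$. Finally, $\sum_{t=2}^T1/(t\wedge\tau)\le\log\tau+T/\tau$.
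\end{proof}

\begin{remark}
For $a=\Delta/4$ and $\tau$ of order $\sqrt{T\log T/\Upsilon_T}$, we recover the rate $O(\sqrt{\Upsilon_TT\log T})$ of \citet[Section~3]{GM}. Their explicit bound, for $\xi>1/2$, is
\[
\Big\lceil\frac T\tau\Big\rceil\frac{4B^2\xi\log\tau}{\Delta^2}+\tau\Upsilon_T+\frac{2T}\tau\left\lceil\frac{\log\tau}{\log\big(1+4\sqrt{1-1/(2\xi)}\big)}\right\rceil+\log^2\tau .
\]
With $a=\Delta(\log\tau)^{-1/3}$, Theorem~\ref{th:sw} has the same first two terms and a remainder $O\big((T/\tau)\log^{2/3}\tau+\log^{5/3}\tau\big)$. It thus implies their bound for all $T$ once $\tau$ exceeds a threshold depending only on $\xi$ and $\Delta/B$. For shorter windows we do not claim their constants.
\end{remark}

\section{Conclusion and perspectives}
The regret bound of D-UCB follows from the stationary analysis of UCB and one convexity inequality. The deviation inequality of \citet{GM} has a logarithmic prefactor where ours is linear in $n_t$, and it remains the sharper tool. Their regret bound does not need that precision. We have not revisited their lower bound.

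The decomposition in Step 3 is available for any weights that do not increase with age. It may therefore be useful for other ways of forgetting the past.

\appendix
\section{Hoeffding's inequality with a random number of summands}\label{app:h}
The inequality of \citet{Hoeffding} states that if $W_1,\dots,W_l$ are i.i.d.\ in $[0,1]$ with mean $\mu$, then $\P\big(|\sum_{h\le l}(W_h-\mu)|>x\big)\le2\rme^{-2x^2/l}$ for all $x\ge0$. The following consequence is standard. We apply it to the rewards of arm $j$ in a window, with $\epsilon_s$ indicating whether that arm is played.

\begin{lemma}\label{lem:h}
Let $(\F_s)$ be a filtration. Let $Y_1,\dots,Y_k$ be adapted variables in $[0,1]$ with a common law of mean $\mu$, each $Y_s$ being independent of $\F_{s-1}$. Let $\epsilon_s\in\{0,1\}$ be $\F_{s-1}$-measurable, and put $m=\sum_s\epsilon_s$ and $z=\sum_s\epsilon_s(Y_s-\mu)$. For all $a,y\ge0$,
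\[
\P\big(|z|>am+\sqrt{ym}\big)\le2\rme^{-2y}\sum_{l=1}^k\rme^{-2la^2}.
\]
\end{lemma}

\begin{proof}
Append independent copies of $Y_1$ after time $k$, with $\epsilon_s=1$. Let $\sigma_h$ be the $h$-th time at which $\epsilon_s=1$. The event $\{\sigma_h=s\}$ is determined before time $s$, so $W_h=Y_{\sigma_h}$ has the law of $Y_1$ and is independent of $W_1,\dots,W_{h-1}$ (optional skipping; \citealp{Doob}). If $m=0$, then $z=0$. If $m=l\ge1$, then $z=\sum_{h\le l}(W_h-\mu)$. Apply Hoeffding's inequality with $x=al+\sqrt{yl}$, for which $x^2/l\ge la^2+y$, and sum over $l$.
\end{proof}

\section{Technical results}\label{app:t}
We return to the notation of Section~\ref{sec:d}. Since $1=n_t/\tau+\gamma^t$ and $n_t\ge t\gamma^t$, we have $1/n_t\le1/\tau+1/t$.

\begin{lemma}\label{lem:t}
Let $\xi\ge1/2$. If the right-hand side of \eqref{eq:main} is less than $T$, then it is at least the right-hand side of \eqref{eq:raw}.
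\end{lemma}

\begin{proof}
Put $q=\lceil T/\tau\rceil$. The hypothesis gives $\tau>\gamma^{-\tau}A$ and $\Upsilon_TD<T$. We have $A\ge8\log\tau$, because $\Delta\le B$. Also $\gamma^{-\tau}\ge\rme$ and $\gamma^{-\tau}\log\tau\ge\gamma^{-1}\gamma=1$. Hence $\tau>8$ and $\tau/\log\tau>8\rme$, which forces $\tau>50$ and $A>31$.

Next, $\tau>\rme A\ge16\rme\,\xi\log n_K$ and $\log(1/\gamma)\le1/(\tau-1)$. So $D\ge(\tau-1)\log(16\rme)\ge\tau$, and therefore $\Upsilon_T\le q$. Finally,
\[
4\rme\sum_{t=2}^Tn_t^{1-6\xi}\le8\rme\sum_{t=2}^T\Big(\frac1{t^2}+\frac1{\tau^2}\Big)\le8\rme\Big(\frac{\pi^2}6-1+\frac q{50}\Big)\le15q .
\]
The right-hand side of \eqref{eq:raw} is thus at most
\[
2(A+1)q+(\Upsilon_TD+q)+15q=(2A+18)q+\Upsilon_TD,
\]
and $2A+18\le\rme A\le\gamma^{-\tau}A$ because $A>31$.
\end{proof}

\end{document}
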